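\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\un}{\underline{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
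\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cartan subalgebras of finite dimensional\\ Lie algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite dimensional Lie algebra over an infinite field always has a Cartan subalgebra. Over a finite field this has been known since the 1960s for solvable Lie algebras, for restricted Lie algebras, and for Lie algebras whose dimension is less than the order of the field. The general case has stayed open.

We prove that Cartan subalgebras exist over every field of characteristic different from $2$ and $3$. We first show, in any characteristic $p>0$, that it is enough to find one nonzero ad-semisimple element in each simple Lie algebra over a finite field. For $p>3$ we then produce such an element with the help of the Classification Theorem. The main work concerns the non-graded special and Hamiltonian algebras.

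Characteristics $2$ and $3$ are not settled. There we obtain a sufficient condition for existence and restrictions on a smallest counterexample.
\end{abstract}

\section{Introduction}

Cartan subalgebras go back to the work of W.~Killing and \'E.~Cartan on complex simple Lie algebras. The classical construction starts from a regular element, that is, a point at which a certain nonzero polynomial function does not vanish. It works over any infinite field. Over a finite field there may be no such point.

In this section we recall what is known about the resulting existence problem. We then describe the simple modular Lie algebras, collect the published theorems that will be used, and state our results.

All Lie algebras and modules are finite dimensional. The letter $F$ stands for a finite field of characteristic $p$, and $k$ for its algebraic closure. We write $L^{(1)}=[L,L]$ and $L^{(2)}=[L^{(1)},L^{(1)}]$, and $\fc_L(x)$ is the centralizer of $x$ in $L$.

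\subsection{Cartan subalgebras}

\begin{defn}
A \emph{Cartan subalgebra} of a Lie algebra $L$ is a nilpotent self-normalizing subalgebra.
\end{defn}

Let $\fn$ be a nilpotent Lie algebra and $V$ an $\fn$-module. For $x\in\fn$, let $V^0(x)$ be the subspace of vectors killed by some power of $x$. Put $V^0(\fn)=\bigcap_{x\in\fn}V^0(x)$. The Fitting decomposition and Engel's theorem give the following facts over an arbitrary field.

\begin{lem}[{\cite[Sec.~4, Chap.~II and Sec.~1, Chap.~III]{J79}}]\label{fitting}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Each $V^0(x)$ is an $\fn$-submodule of $V$. The functor $V\mapsto V^0(\fn)$ is exact and commutes with extension of the ground field.
\item If $\fn$ is a nilpotent subalgebra of $L$, then $L^0(\fn)$ is a self-normalizing subalgebra of $L$. Moreover, $\fn$ is a Cartan subalgebra if and only if $\fn=L^0(\fn)$.
\end{enumerate}
\end{lem}

\begin{thm}\label{known}
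A Lie algebra $L$ has a Cartan subalgebra in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item the ground field is infinite \textup{\cite[Sec.~1, Chap.~III]{J79}};
\item the ground field has more than $\dim L$ elements \textup{\cite{B67}};
\item $L$ is solvable \textup{\cite{B67}};
\item $L$ is restricted \textup{\cite[Chap.~V]{Se67}}.
\end{enumerate}
\end{thm}

These results leave the following question.

\begin{prob}
Does every Lie algebra over a finite field have a Cartan subalgebra?
\end{prob}

W.~de Graaf, G.~Ivanyos and L.~R\'onyai \cite{GIR96} gave polynomial time algorithms for finding Cartan subalgebras over large fields and in restricted Lie algebras. The closest earlier work on the Problem itself is due to S.~Siciliano \cite{Si03}, who proved that a counterexample of smallest dimension is semisimple. As far as we know, the Problem has not been settled for any finite field.

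The next example shows why the two obvious approaches fail. One cannot expect to find a regular element. Nor can one argue by induction, taking a Cartan subalgebra of $L^0(x)$ for an arbitrary $x$ which is not ad-nilpotent.

\begin{ex}\label{example}
Let $M=Fy\oplus Fz$ with $[y,z]=z$. For $c\in F$, let $V_c=F[X]/(X^p-1)$ be the $M$-module on which $z$ acts as multiplication by $X$ and $y$ acts as $X\frac{d}{dX}-cX$. Put $V=\bigoplus_{c\in F}V_c$ and $L=M\ltimes V$, where $V$ is an abelian ideal. For $a\in k$, the characteristic polynomial of $y+az$ on $V_c\otimes_F k$ is
\[
\lambda^p-\lambda-(a-c)^p .
\]
Thus $k(y+az)$ is a $1$-dimensional Cartan subalgebra of $L\otimes_F k$ whenever $a\notin F$.

On the other hand, Lemma~\ref{fitting} shows that a Cartan subalgebra $\fh$ of $L$ maps onto a Cartan subalgebra $F(y+cz)$ of $M$, and that $\fh\cap V=V^0(y+cz)$ is a line. So all Cartan subalgebras of $L$ have dimension $2$. Furthermore, $L^0(z)=M$, and no Cartan subalgebra of $M$ is a Cartan subalgebra of $L$.
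\end{ex}

\subsection{Ad-semisimple elements and $p$-th powers}

\begin{defn}
An element $x$ of a Lie algebra over $F$ is \emph{ad-semisimple} if $\ad x$ is diagonalizable over $k$.
\end{defn}

Since $F$ is finite, this is equivalent to the condition that $(\ad x)^{p^N}=\ad x$ for some $N\geq1$. In particular, the notion does not change when $F$ is replaced by a subfield. Note also that if $A$ is an endomorphism of an $F$-vector space of dimension at most $p^N$, then $A^{p^N}$ is diagonalizable over $k$.

In an associative algebra of characteristic $p$, Jacobson's formula expresses $(a+b)^p-a^p-b^p$ as a sum of iterated commutators in $a$ and $b$; see \cite[Sec.~7, Chap.~V]{J79}. We use it in the following form.

\begin{lem}\label{jacobson}
Let $Q$ be a Lie subalgebra of an associative $k$-algebra. If $Q$ is spanned by elements whose $p$-th powers are zero, then $a^p\in Q^{(1)}$ for every $a\in Q$.
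\end{lem}

\subsection{Lie algebras of Cartan and Melikian type}\label{cartan}

Here we work over $k$ and suppose that $p>3$. General references are \cite{S04} and \cite{SF88}.

The completed divided power algebra $\cO((m))$ consists of all formal sums $\sum_a c_ax^{(a)}$, where $a\in\Z_{\geq0}^m$ and $c_a\in k$, with $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$. The monomial $x^{(a)}$ has degree $|a|=\sum a_i$. Let $\un=(n_1,\dots,n_m)$ be a tuple of positive integers. The monomials with $a_i<p^{n_i}$ for all $i$ span a local subalgebra $\cO(m;\un)$ of dimension $p^{|\un|}$. Its maximal ideal is denoted by $\fm$, and $h^p=0$ for all $h\in\fm$. By $\fm^2$ we always mean the ordinary square of this ideal.

The Lie algebra $W(m;\un)=\bigoplus_i\cO(m;\un)\partial_i$ is a subalgebra of $\Der\cO(m;\un)$. It is graded by $\deg x^{(a)}\partial_i=|a|-1$. For a subalgebra $A$ of $W(m;\un)$, set
\[
A_{(0)}=A\cap\bigoplus_{i=1}^m\fm\,\partial_i .
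\]
Let $\gr A\subseteq W(m;\un)$ be the span of the lowest homogeneous components of the elements of $A$. This is a graded subalgebra of the same dimension as $A$, and
\begin{equation}\label{grderived}
(\gr A)^{(1)}\subseteq\gr\big(A^{(1)}\big).
\end{equation}

Let $\Omega^e(m;\un)$ be the space of differential $e$-forms with coefficients in $\cO(m;\un)$. A derivation $D\in W(m;\un)$ acts on forms with coefficients in $\cO((m))$ by contraction $\iota_D$ and by Lie derivative. We have the usual identities
\begin{equation}\label{cartanformula}
D\omega=d\,\iota_D\omega+\iota_D\,d\omega,\qquad
\iota_{[D,E]}\omega=D(\iota_E\omega)-\iota_E(D\omega).
\end{equation}
Put $\omega_S=dx_1\wedge\dots\wedge dx_m$ for $m\geq3$, and $\omega_H=\sum_{i=1}^r dx_i\wedge dx_{i+r}$ for $m=2r$.

\begin{defn}\label{forms}
Let $u\in\cO((m))$ have constant term $1$ and satisfy $u^{-1}du\in\Omega^1(m;\un)$. Let $\omega\in u\,\Omega^e(m;\un)$ be a closed form. We say that $\omega$ is \emph{of type $S$} if $e=m\geq3$ and its constant term is $\omega_S$. We say that it is \emph{of type $H$} if $e=2$, $m=2r$ and its constant term is $\omega_H$. Define
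\[
X(\omega)=\{D\in W(m;\un)\mid D\omega=0\},\qquad
\fL(\omega)=
\begin{cases}
X(\omega)^{(1)}&\text{in type $S$},\\
X(\omega)^{(2)}&\text{in type $H$}.
\end{cases}
\]
\end{defn}

The constant forms give the graded algebras $\fL(\omega_S)=S(m;\un)^{(1)}$ and $\fL(\omega_H)=H(2r;\un)^{(2)}$.

\begin{thm}[{\cite[Sec.~4.3 and 4.4]{SF88}}]\label{graded}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The algebra $S(m;\un)^{(1)}$ is simple. It is generated by the derivations $D_{i,j}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j$ with $f\in\cO(m;\un)$. Its component of degree $0$ is $\mathfrak{sl}_m$.
\item The algebra $H(2r;\un)^{(2)}$ is simple of dimension $p^{|\un|}-2$. Each of its elements has the form $D_H(f)=\sum_{i=1}^r\big(\partial_i(f)\partial_{i+r}-\partial_{i+r}(f)\partial_i\big)$ with $f\in\cO(2r;\un)$. Its component of degree $0$ is $\mathfrak{sp}_{2r}$.
\end{enumerate}
\end{thm}

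The contact algebra $K(2r+1;\un)^{(1)}$ is a subalgebra of $W(2r+1;\un)$. It is homogeneous for the grading in which $x_1,\dots,x_{2r}$ have degree $1$ and $x_{2r+1}$ has degree $2$. It contains the element
\begin{equation}\label{contacteuler}
x_1\partial_1+\dots+x_{2r}\partial_{2r}+2x_{2r+1}\partial_{2r+1};
\end{equation}
see \cite[Sec.~4.5]{SF88}.

For $p=5$, the Melikian algebra is $\cM(n_1,n_2)=W(2;\un)\oplus\widetilde{W(2;\un)}\oplus\cO(2;\un)$, where the middle summand is a second copy of the space $W(2;\un)$. The first summand is a subalgebra, and it acts on the other two by
\begin{equation}\label{melikian}
[D,\widetilde E]=\widetilde{[D,E]}+2\diver(D)\widetilde E,\qquad [D,f]=D(f)-2\diver(D)f .
\end{equation}
This algebra is $\Z$-graded. If $D$, $E$ and $f$ are homogeneous of degree $l$ in the sense above, then $D$, $\widetilde E$ and $f$ have degrees $3l$, $3l+2$ and $3l-2$ in $\cM(n_1,n_2)$; see \cite[Sec.~4.3]{S04}.

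The next statement combines the Classification Theorem of Block, Wilson, Strade and Premet with the normal forms for filtered Lie algebras of Cartan type. In types $S$ and $H$ these normal forms are found in \cite{W80} and \cite{Sk90}.

\begin{thm}[{\cite[Theorem~1.1]{PS08}; \cite[Chap.~6]{S04}; \cite[Sec.~3]{PS06}}]\label{classification}
Let $p>3$. Every simple Lie algebra over $k$ is isomorphic to one of the following:
\begin{enumerate}[\upshape(i)]
\item a classical simple Lie algebra, and all of these are restricted;
\item $W(m;\un)$, $K(2r+1;\un)^{(1)}$ or, if $p=5$, $\cM(n_1,n_2)$;
\item $\fL(\omega)$ for a form $\omega$ of type $S$ or $H$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Kr71}; \cite{Sk95}; see also \cite[Sec.~3]{PS06} and \cite[Sec.~4.2]{S04}}]\label{standard}
Let $p>3$ and let $\omega$ be of type $S$ or $H$. Every proper subalgebra of $\fL(\omega)$ other than $\fL(\omega)_{(0)}$ has dimension less than $\dim\fL(\omega)_{(0)}$.
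\end{thm}

\subsection{Further tools}

A Lie ring $I$ is \emph{differentiably simple} if $[I,I]\neq0$ and the only ideals of $I$ stable under all derivations are $0$ and $I$. For finite Lie rings, Block's theorem reads as follows.

\begin{thm}[{\cite[Main Theorem]{Bl69}}]\label{block}
Let $I$ be a differentiably simple Lie algebra over $\F_p$. Then
\[
I\cong S\otimes_{\F_p}\F_p[X_1,\dots,X_m]/(X_1^p,\dots,X_m^p)
\]
for some simple Lie algebra $S$ over $\F_p$ and some $m\geq0$.
\end{thm}

\begin{thm}[{\cite[Sec.~1, Chap.~X]{J79}}]\label{centroid}
Let $S$ be a simple Lie algebra over $F$. Its centroid $\E$ is a finite field extension of $F$. For any embedding $\E\subset k$, the Lie algebra $S\otimes_{\E}k$ is simple.
\end{thm}

\begin{thm}[{\cite[11.3 and 18.2]{Bo91}}]\label{tori}
A linear algebraic group defined over $F$ has a maximal torus defined over $F$. Over $k$, all its maximal tori are conjugate.
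\end{thm}

\begin{thm}[{\cite[Sec.~2, Chap.~II]{J79}}]\label{weakly}
A set of nilpotent endomorphisms of a finite dimensional vector space which is closed under commutators generates a nilpotent associative algebra.
\end{thm}

\subsection{Overview of results}

\textit{Section 2}. We reduce the Problem to a question about simple Lie algebras. No restriction on $p$ is needed.

\begin{mainthm}[see Corollary~\ref{reduction}]
Suppose that every simple Lie algebra over $\F_p$ contains a nonzero ad-semisimple element. Then every Lie algebra over a finite field of characteristic $p$ has a Cartan subalgebra.
\end{mainthm}

The plan of passing to semisimple algebras and then applying Block's theorem follows C.~Chen's work \cite{C19} on the conjecture about nilpotent varieties that A.~Premet made in his study of regular Cartan subalgebras \cite{P90}. The step from semisimple to simple algebras is a serious obstacle in \cite{C19}. For our Problem it can be carried out, because we ask the simple algebra for an ad-semisimple element rather than for a Cartan subalgebra.

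\medskip
\textit{Sections 3 and 4}. We verify the hypothesis of Theorem 1 for $p>3$.

\begin{mainthm}[see Theorem~\ref{simple}]
Every simple Lie algebra over a finite field of characteristic $p>3$ contains a nonzero ad-semisimple element.
\end{mainthm}

There are two difficulties. In a non-restricted Lie algebra, the semisimple part of an inner derivation need not be inner. In addition, the element has to be rational over the finite field. Section~3 treats cases (i) and (ii) of Theorem~\ref{classification}, and Section~4 treats case (iii). We do not need to classify the forms of these algebras over finite fields.

\medskip
\textit{Section 5}. Theorems 1 and 2 give the main result.

\begin{mainthm}[see Theorem~\ref{main}]
Every finite dimensional Lie algebra over a field of characteristic different from $2$ and $3$ has a Cartan subalgebra.
\end{mainthm}

We end with partial results for $p=2$ and $p=3$.

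\section{Reduction of the problem to simple Lie algebras}

In this section $p$ is arbitrary. We begin with three ways of obtaining a Cartan subalgebra from that of another Lie algebra. The second is due to D.~W.~Barnes \cite{B67}, and the third is the standard argument from the restricted case.

\begin{lem}\label{primefield}
Let $L$ be a Lie algebra over $F$, and let $\fh$ be a Cartan subalgebra of $L$ regarded as a Lie algebra over $\F_p$. Then $\fh$ is a Cartan subalgebra of $L$ over $F$.
\end{lem}

\begin{proof}
We only have to see that $\fh$ is an $F$-subspace. Its $F$-span $F\fh$ is a nilpotent subalgebra. A proper subalgebra of a nilpotent Lie algebra is never self-normalizing, so $\fh=F\fh$.
\end{proof}

\begin{lem}\label{lifting}
Let $I$ be an ideal of $L$, and let $B/I$ be a Cartan subalgebra of $L/I$. Then every Cartan subalgebra $\fh$ of $B$ is a Cartan subalgebra of $L$, and $\fh+I=B$.
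\end{lem}

\begin{proof}
Since $B/I$ is nilpotent, $(B/I)^0(\fh)=B/I$. By Lemma~\ref{fitting}, the space $\fh=B^0(\fh)$ maps onto $B/I$. Hence $\fh+I=B$. If $y\in L$ normalizes $\fh$, then it normalizes $B$. As $B/I$ is self-normalizing, $y\in B$, and therefore $y\in\fh$.
\end{proof}

\begin{lem}\label{centralizer}
Let $x$ be an ad-semisimple element of $L$. Then every Cartan subalgebra $\fh$ of $\fc_L(x)$ contains $x$ and is a Cartan subalgebra of $L$.
\end{lem}

\begin{proof}
The element $x$ is central in $\fc_L(x)$, so $x\in\fh$. If $y\in L$ normalizes $\fh$, then $[x,y]\in\fh\subseteq\fc_L(x)$. Thus $(\ad x)^2(y)=0$. Since $\ad x$ is diagonalizable, $[x,y]=0$. So $y\in\fc_L(x)$, and therefore $y\in\fh$.
\end{proof}

\begin{thm}\label{minimal}
Let $L$ be a Lie algebra over $\F_p$ which has no Cartan subalgebra, and whose dimension is as small as possible. Then the following hold:
\begin{enumerate}[\upshape(i)]
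\item $L$ has a unique minimal ideal $I$, and $L/I$ is nilpotent.
\item $L$ acts faithfully on $I$, and $I\cong S\otimes_{\F_p}\F_p[X_1,\dots,X_m]/(X_1^p,\dots,X_m^p)$ for some simple Lie algebra $S$ over $\F_p$ and some $m\geq0$.
\item $S$ has no nonzero ad-semisimple element.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The algebra $L$ is not nilpotent, since otherwise it would be its own Cartan subalgebra. Let $I$ be a minimal ideal. By the choice of $L$, the quotient $L/I$ has a Cartan subalgebra $B/I$. If $B\neq L$, then $B$ has a Cartan subalgebra, and so does $L$ by Lemma~\ref{lifting}. Hence $B=L$ and $L/I$ is nilpotent. If $J$ were a second minimal ideal, then $L$ would embed into the nilpotent algebra $L/I\times L/J$. So $I$ is unique.

(ii) Suppose that $I$ is abelian. Then $I$ is an irreducible module for the nilpotent algebra $L/I$. By Engel's theorem, some $x\in L$ is not ad-nilpotent. Since $x$ acts nilpotently on $L/I$, we have $I^0(x)\neq I$. By Lemma~\ref{fitting}(i), $I^0(x)$ is a submodule, so it is zero. By exactness, the subalgebra $L^0(x)$ maps isomorphically onto $L/I$. It is therefore nilpotent, and it is self-normalizing by Lemma~\ref{fitting}(ii). This contradicts the choice of $L$.

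Thus $[I,I]\neq0$. The centralizer of $I$ in $L$ is an ideal not containing $I$, so it is zero by (i). A subspace of $I$ stable under $\Der I$ is an ideal of $L$. Hence $I$ is differentiably simple, and Theorem~\ref{block} applies.

(iii) Suppose that $0\neq s\in S$ satisfies $(\ad_S s)^{p^N}=\ad_S s$ with $N\geq1$. Put $x=s\otimes1\in I$ and $D=\ad_I x$. Then $D\neq0$ and $D^{p^N}=D$. In the restricted Lie algebra $\Der I$ this gives
\[
(\ad D)^{p^N}=\ad\big(D^{p^N}\big)=\ad D .
\]
By (ii), $L$ embeds into $\Der I$, with $x$ going to $D$. So $x$ is ad-semisimple in $L$. As $D\neq0$, the centralizer $\fc_L(x)$ is a proper subalgebra, and hence it has a Cartan subalgebra. Lemma~\ref{centralizer} now yields a Cartan subalgebra of $L$, a contradiction.
\end{proof}

\begin{cor}\label{reduction}
Suppose that every simple Lie algebra over $\F_p$ contains a nonzero ad-semisimple element. Then every Lie algebra over a finite field of characteristic $p$ has a Cartan subalgebra.
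\end{cor}

\begin{proof}
By Theorem~\ref{minimal} there is no counterexample over $\F_p$. Now use Lemma~\ref{primefield}.
\end{proof}

\section{Ad-semisimple elements of some simple Lie algebras}\label{descent}

Let $S$ be a simple Lie algebra over a finite field, and let $\E\subset k$ be its centroid. We regard $S$ as a Lie algebra over $\E$. By Theorem~\ref{centroid}, the algebra
\[
S_k=S\otimes_{\E}k
\]
is simple. The group $\Gamma=\Gal(k/\E)$ acts on $S_k$ by semilinear automorphisms, with fixed point set $S$. By Galois descent, every $\Gamma$-stable subspace $P$ of $S_k$ is spanned by $P\cap S$.

We give two conditions on $S_k$ which guarantee that $S$ has a nonzero ad-semisimple element. Both are valid for all $p$.

\subsection{Subalgebras with inner $p$-th powers}

\begin{lem}\label{stable}
Let $P$ be a $\Gamma$-stable subalgebra of $S_k$ which is not nilpotent. Suppose that $(\ad x)^{p^N}$ is an inner derivation of $S_k$ for all $x\in P$ and $N\geq1$. Then $S$ contains a nonzero ad-semisimple element.
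\end{lem}

\begin{proof}
The algebra $P\cap S$ spans $P$, so it is not nilpotent. By Engel's theorem it contains an element $x$ which is not ad-nilpotent. Choose $N\geq1$ with $p^N\geq\dim_k S_k$. Then $(\ad x)^{p^N}$ is nonzero and diagonalizable. It equals $\ad s$ for some $s\in S_k$, and $s$ is unique because $S_k$ has no centre. Since $\ad x$ commutes with $\Gamma$, the element $s$ is fixed by $\Gamma$. Thus $s\in S$.
\end{proof}

If $S_k$ is restricted, we may take $P=S_k$.

\begin{cor}\label{restricted}
If $S_k$ is restricted, then $S$ contains a nonzero ad-semisimple element.
\end{cor}

\subsection{Inner gradings}

\begin{lem}\label{inner}
Suppose that $S_k$ has a $\Z$-grading $\bigoplus_{i\in\Z}S_{k,i}$ and a nonzero element $t$ such that $[t,y]=iy$ for all $i\in\Z$ and $y\in S_{k,i}$. Then $S$ contains a nonzero ad-semisimple element.
\end{lem}

\begin{proof}
Let $G=\Aut(S_k)$, regarded as a reduced algebraic group. It is a closed $\Gamma$-stable subgroup of $\mathrm{GL}(S_k)$. Since $\E$ is perfect, $G$ is defined over $\E$. By Theorem~\ref{tori}, it has a maximal torus $T$ defined over $\E$. Set
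\[
P=\{x\in S_k\mid\ad x\in\Lie(T)\}.
\]
This is a $\Gamma$-stable subspace, and $\ad x$ is diagonalizable for every $x\in P$. So it is enough to show that $P\neq0$.

The grading defines a cocharacter $\lambda:k^*\to G$, where $\lambda(c)$ acts on $S_{k,i}$ as $c^i$. Its differential sends $1$ to $\ad t$. By the conjugacy of maximal tori, there is $g\in G$ such that $g\lambda g^{-1}$ takes values in $T$. Then
\[
\ad\big(g(t)\big)=g\circ\ad t\circ g^{-1}\in\Lie(T),
\]
so $g(t)$ is a nonzero element of $P$.
\end{proof}

\begin{pro}\label{WKM}
Let $p>3$. If $S_k$ is isomorphic to $W(m;\un)$, $K(2r+1;\un)^{(1)}$ or $\cM(n_1,n_2)$, then $S$ contains a nonzero ad-semisimple element.
\end{pro}

\begin{proof}
We apply Lemma~\ref{inner} to the gradings described in Sec.~\ref{cartan}. In $W(m;\un)$ we have
\[
[x_i\partial_i,\,x^{(a)}\partial_j]=(a_i-\delta_{ij})\,x^{(a)}\partial_j .
\]
So we can take $t=\sum_ix_i\partial_i$ for $W(m;\un)$, and the element \eqref{contacteuler} for $K(2r+1;\un)^{(1)}$.

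For $\cM(n_1,n_2)$, put $t_0=x_1\partial_1+x_2\partial_2$. Then $\diver(t_0)=2$. Let $D$, $E$ and $f$ be homogeneous of degree $l$. By \eqref{melikian}, $\ad t_0$ multiplies $D$, $\widetilde E$ and $f$ by $l$, $l+4$ and $l-4$. As $p=5$, the operator $\ad(3t_0)$ multiplies them by $3l$, $3l+2$ and $3l-2$. Thus $t=3t_0$ has the required property.
\end{proof}

\section{The special and Hamiltonian algebras}

In this section $p>3$, and $\omega\in u\,\Omega^e(m;\un)$ is a form of type $S$ or $H$ as in Definition~\ref{forms}. Its constant term is denoted by $\omega_0$. We abbreviate
\[
\cO=\cO(m;\un),\quad W=W(m;\un),\quad\Omega^j=\Omega^j(m;\un),\quad X=X(\omega),\quad\fL=\fL(\omega).
\]
The form $\omega$ is in general not homogeneous, so $\fL$ does not come with a grading. We shall apply Lemma~\ref{stable} to the derived algebra of $\fL_{(0)}$. The point to be proved is that the $p$-th powers of its elements lie in $\fL$, and not merely in $X$.

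\subsection{Preliminaries}

The map
\[
W\to u\,\Omega^{e-1},\qquad D\mapsto\iota_D\omega
\]
is a homomorphism between free $\cO$-modules of rank $m$. Modulo $\fm$ it is contraction with $\omega_0$, which is bijective. Hence the map itself is bijective. Since $u^{-1}du\in\Omega^1$, we also have $d(u\,\Omega^{e-2})\subseteq u\,\Omega^{e-1}$. So for every $\eta\in u\,\Omega^{e-2}$ there is a unique $D_\eta\in W$ with
\[
\iota_{D_\eta}\omega=d\eta .
\]
As $\omega$ is closed, \eqref{cartanformula} shows that $X$ consists of the $D\in W$ with $d\,\iota_D\omega=0$. Therefore
\[
\widetilde X=\{D_\eta\mid\eta\in u\,\Omega^{e-2}\}
\]
is a subspace of $X$.

\begin{lem}\label{bracket}
For $D,E\in X$ we have $[D,E]=D_\eta$, where $\eta=\iota_D\iota_E\omega$. In particular, $\fL\subseteq X^{(1)}\subseteq\widetilde X$.
\end{lem}

\begin{proof}
We have $D\omega=0$ and $d\,\iota_E\omega=0$. So \eqref{cartanformula} gives
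\[
\iota_{[D,E]}\omega=D(\iota_E\omega)=d(\iota_D\iota_E\omega).\qedhere
\]
\end{proof}

\begin{lem}\label{size}
The algebra $\gr\fL$ contains $\fL(\omega_0)$. Consequently,
\begin{enumerate}[\upshape(i)]
\item $\fL_{(0)}$ is not solvable;
\item in type $H$, $\dim\widetilde X/\fL\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta_0\in\Omega^{e-2}$ have homogeneous coefficients of degree $l\geq1$. Define $D^0\in W$ by $\iota_{D^0}\omega_0=d\eta_0$. The coefficients of $D^0$ are homogeneous of degree $l-1$. Modulo terms of degree at least $l$, both $d(u\eta_0)$ and $\iota_{D^0}\omega$ are equal to $d\eta_0$. Since contraction with $\omega_0$ is injective, the coefficients of $D_{u\eta_0}-D^0$ involve only monomials of degree at least $l$. Thus $D^0\in\gr X$.

The derivations $D^0$ obtained in this way span all $D_{i,j}(f)$ in type $S$ and all $D_H(f)$ in type $H$. By Theorem~\ref{graded}, $\gr X$ contains the simple algebra $\fL(\omega_0)$. This algebra equals its own derived algebra. So \eqref{grderived} shows that it lies in $\gr(X^{(1)})$ and in $\gr(X^{(2)})$, and hence in $\gr\fL$.

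The component of degree $0$ of $\gr\fL$ is a quotient of $\fL_{(0)}$, and it contains $\mathfrak{sl}_m$ or $\mathfrak{sp}_{2r}$. This gives (i). In type $H$ we have $\dim\widetilde X\leq\dim\cO=p^{|\un|}$ and $\dim\fL=\dim\gr\fL\geq p^{|\un|}-2$, which gives (ii).
\end{proof}

\subsection{A restricted subalgebra}

Define
\[
Q=\{D_\eta\mid\eta\in u\,\fm^2\,\Omega^{e-2}\}\subseteq\widetilde X .
\]
All $p$-th powers below are taken in $\Der\cO$.

\begin{lem}\label{sandwiched}
We have $[X_{(0)},X_{(0)}]\subseteq Q\subseteq X_{(0)}$. In particular, $Q$ is a subalgebra of $X$.
\end{lem}

\begin{proof}
If $D,E\in X_{(0)}$, then their coefficients lie in $\fm$, so $\iota_D\iota_E\omega\in u\,\fm^2\,\Omega^{e-2}$. The first inclusion now follows from Lemma~\ref{bracket}. If $\eta\in u\,\fm^2\,\Omega^{e-2}$, then $d\eta\in u\,\fm\,\Omega^{e-1}$ by the Leibniz rule. Hence $D_\eta\in\fm W$, which is the second inclusion.
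\end{proof}

\begin{lem}\label{squares}
The space $Q$ is spanned by derivations whose $p$-th powers are zero.
\end{lem}

\begin{proof}
Since $2fg=(f+g)^2-f^2-g^2$ and $p\neq2$, the ideal $\fm^2$ is spanned over $k$ by the squares $h^2$ with $h\in\fm$. So $Q$ is spanned by the $D_\eta$ with
\[
\eta=u\,h^2\,\alpha,
\]
where $h\in\fm$ and $\alpha$ is a product of $e-2$ of the forms $dx_i$. In type $H$ this means that $\alpha=1$. We show that $D_\eta^p=0$ for every such $\eta$.

\textbf{\textit{Step 1}}. We write $D_\eta$ as a multiple of $h$. Put
\[
\theta=2\,dh+h\,u^{-1}du\in\Omega^1 .
\]
Then $d\eta=h\,u\,\theta\wedge\alpha$. Let $E\in W$ be defined by $\iota_E\omega=u\,\theta\wedge\alpha$. It follows that $D_\eta=hE$.

\textbf{\textit{Step 2}}. We show that $\iota_E\theta=0$. In type $H$ we have $u\,\iota_E\theta=\iota_E\iota_E\omega=0$. In type $S$ the form $\omega$ has top degree, so $\theta\wedge\omega=0$. Contracting with $E$, we get
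\[
(\iota_E\theta)\,\omega=\theta\wedge\iota_E\omega=u\,\theta\wedge\theta\wedge\alpha=0 .
\]
Since $u$ is invertible, and so is the coefficient of $\omega$ in type $S$, the claim follows in both cases.

\textbf{\textit{Step 3}}. By Step 2,
\[
2E(h)=-h\,\iota_E(u^{-1}du)\in h\cO .
\]
Therefore $E$ preserves the ideal $h^i\cO$ for every $i\geq0$, and $D_\eta=hE$ maps $h^i\cO$ into $h^{i+1}\cO$. We conclude that $D_\eta^p(\cO)\subseteq h^p\cO=0$.
\end{proof}

\begin{lem}\label{powers}
For all $D\in Q$ and $N\geq1$ we have $D^{p^N}\in\fL$.
\end{lem}

\begin{proof}
By Lemmas~\ref{sandwiched}, \ref{squares} and \ref{jacobson}, $D^p\in Q^{(1)}\subseteq Q$ for every $D\in Q$. By induction, $D^{p^N}\in Q^{(1)}$. So it is enough to prove that $Q^{(1)}\subseteq\fL$.

In type $S$ this is clear, because $\fL=X^{(1)}$. In type $H$, note that $\fL$ is an ideal of $X$, and consider the Lie algebra $Q/(Q\cap\fL)$. Its dimension is at most $2$ by Lemma~\ref{size}(ii). It is spanned by ad-nilpotent elements by Lemma~\ref{squares}, since $(\ad D)^p=\ad D^p$. In the nonabelian Lie algebra of dimension $2$, the ad-nilpotent elements form a line. Hence $Q/(Q\cap\fL)$ is abelian, as required.
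\end{proof}

\subsection{Descent to a finite field}

We return to the notation of Section~\ref{descent}.

\begin{pro}\label{SH}
Let $p>3$. If $S_k\cong\fL(\omega)$ for a form $\omega$ of type $S$ or $H$, then $S$ contains a nonzero ad-semisimple element.
\end{pro}

\begin{proof}
Identify $S_k$ with $\fL$. An element of $\Gamma$ maps each subalgebra of $\fL$ to a subalgebra of the same dimension. By Theorem~\ref{standard}, $\fL_{(0)}$ is $\Gamma$-stable, and hence so is
\[
P=[\fL_{(0)},\fL_{(0)}].
\]
By Lemma~\ref{size}(i), $P$ is not nilpotent. By Lemma~\ref{sandwiched}, $P\subseteq Q$. For $D\in P$ and $N\geq1$, Lemma~\ref{powers} shows that $(\ad D)^{p^N}=\ad\big(D^{p^N}\big)$ is an inner derivation of $\fL$. Thus Lemma~\ref{stable} applies to $P$.
\end{proof}

\begin{thm}\label{simple}
Every simple Lie algebra $S$ over a finite field of characteristic $p>3$ contains a nonzero ad-semisimple element.
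\end{thm}

\begin{proof}
The simple algebra $S_k$ is on the list of Theorem~\ref{classification}. The three cases of that list are covered by Corollary~\ref{restricted}, Proposition~\ref{WKM} and Proposition~\ref{SH}.
\end{proof}

\section{The existence of Cartan subalgebras}

\subsection{Characteristic different from $2$ and $3$}

\begin{thm}\label{main}
Every finite dimensional Lie algebra over a field of characteristic different from $2$ and $3$ has a Cartan subalgebra.
\end{thm}

\begin{proof}
For an infinite field this is Theorem~\ref{known}(i). For a finite field of characteristic $p>3$ it follows from Theorem~\ref{simple} and Corollary~\ref{reduction}.
\end{proof}

\begin{cor}
Let $L$ be a Lie algebra over a finite field of characteristic $p>3$.
\begin{enumerate}[\upshape(i)]
\item Every set of commuting ad-semisimple elements of $L$ lies in a Cartan subalgebra.
\item Every Cartan subalgebra of a quotient of $L$ is the image of a Cartan subalgebra of $L$.
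\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $x_1,\dots,x_s$ be the given elements. Put $C_0=L$ and $C_i=\fc_{C_{i-1}}(x_i)$. Then $x_i$ is an ad-semisimple element of $C_{i-1}$. By Theorem~\ref{main}, $C_s$ has a Cartan subalgebra $\fh$. Applying Lemma~\ref{centralizer} for $i=s,s-1,\dots,1$, we see that $\fh$ contains every $x_i$ and is a Cartan subalgebra of $L$.

(ii) Apply Theorem~\ref{main} to the algebra $B$ of Lemma~\ref{lifting}.
\end{proof}

\subsection{Characteristics $2$ and $3$}

The following criterion does not use the Classification Theorem. Its proof is the familiar application of Theorem~\ref{weakly} to graded Lie algebras; compare \cite{Wi72}.

\begin{pro}\label{torus}
Let $L$ be a Lie algebra over a finite field $F$ of any characteristic. Let $T$ be a torus of $\Aut(L\otimes_Fk)$ defined over $F$, and let $C$ be the subalgebra of elements of $L$ fixed by $T$. If $\fh$ is a Cartan subalgebra of $C$, then $L^0(\fh)$ is a Cartan subalgebra of $L$.
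\end{pro}

\begin{proof}
By Lemma~\ref{fitting}(ii), it is enough to show that $M=L^0(\fh)\otimes_Fk$ is nilpotent. Since $T$ fixes $\fh$ pointwise, it preserves $M$. So $M$ is graded by the character group of $T$. As $T$ is defined over $F$, its fixed subalgebra in $L\otimes_Fk$ is $C\otimes_Fk$. The component of weight zero of $M$ is therefore $C^0(\fh)\otimes_Fk=\fh\otimes_Fk$. Its elements act nilpotently on $M$ by Lemma~\ref{fitting}(i).

A homogeneous element of nonzero weight also acts nilpotently, because the character group is torsion-free. Hence the operators $\ad_Mx$ with $x$ homogeneous form a set of nilpotent endomorphisms closed under commutators. By Theorem~\ref{weakly}, $M$ is nilpotent.
\end{proof}

\begin{cor}\label{smallp}
Let $p$ be any prime.
\begin{enumerate}[\upshape(i)]
\item Let $L$ be a Lie algebra over $F$. If some torus of $\Aut(L\otimes_Fk)$ has a solvable fixed subalgebra, then $L$ has a Cartan subalgebra.
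\item Let $L$ and $S$ be as in Theorem~\ref{minimal}. Then $\Aut(L\otimes_{\F_p}k)$ contains no nontrivial torus. Moreover, $S_k$ is not restricted and has no grading as in Lemma~\ref{inner}.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a maximal torus $T$ defined over the ground field, using Theorem~\ref{tori}, and let $C$ be as in Proposition~\ref{torus}.

(i) The given torus is conjugate to a subtorus of $T$, so $C$ is solvable. Now apply Theorem~\ref{known}(iii) and Proposition~\ref{torus}.

(ii) If $T$ were nontrivial, then $C$ would be a proper subalgebra of $L$. It would have a Cartan subalgebra, and so would $L$ by Proposition~\ref{torus}. The statements about $S_k$ follow from Theorem~\ref{minimal}(iii), Corollary~\ref{restricted} and Lemma~\ref{inner}.
\end{proof}

\begin{rmk}
We have not solved the Problem for finite fields of characteristic $2$ or $3$. By Theorem~\ref{minimal}, a counterexample would require a finite simple Lie algebra without nonzero ad-semisimple elements. We do not know whether such an algebra exists. Our proof of Theorem~\ref{simple} depends on the Classification Theorem, which is not available in these two characteristics.
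\end{rmk}

\begin{thebibliography}{99}

\bibitem{B67} D.~W.~Barnes, On Cartan subalgebras of Lie algebras, \emph{Math. Z.} \textbf{101} (1967), 350--355.

\bibitem{Bl69} R.~E.~Block, Determination of the differentiably simple rings with a minimal ideal, \emph{Ann. of Math.} \textbf{90} (1969), 433--459.

\bibitem{Bo91} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{C19} C.~Chen, \emph{Nilpotent varieties of some finite dimensional restricted Lie algebras}, PhD thesis, University of Manchester, 2019, arXiv:1910.00954.

\bibitem{GIR96} W.~A.~de Graaf, G.~Ivanyos and L.~R\'onyai, Computing Cartan subalgebras of Lie algebras, \emph{Appl. Algebra Engrg. Comm. Comput.} \textbf{7} (1996), 339--349.

\bibitem{J79} N.~Jacobson, \emph{Lie Algebras}, Dover, 1979.

\bibitem{Kr71} V.~A.~Kreknin, Existence of a maximal invariant subalgebra in simple Lie algebras of Cartan type, \emph{Mat. Zametki} \textbf{9} (1971), 211--222.

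\bibitem{P90} A.~Premet, Regular Cartan subalgebras and nilpotent elements in restricted Lie algebras, \emph{Math. USSR-Sb.} \textbf{66} (1990), 555--570.

\bibitem{PS06} A.~Premet and H.~Strade, Classification of finite dimensional simple Lie algebras in prime characteristics, \emph{Contemp. Math.} \textbf{413} (2006), 185--214.

\bibitem{PS08} A.~Premet and H.~Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, \emph{J. Algebra} \textbf{320} (2008), 3559--3604.

\bibitem{Se67} G.~B.~Seligman, \emph{Modular Lie Algebras}, Springer, 1967.

\bibitem{Si03} S.~Siciliano, On the Cartan subalgebras of Lie algebras over small fields, \emph{J. Lie Theory} \textbf{13} (2003), 511--518.

\bibitem{Sk90} S.~M.~Skryabin, Classification of Hamiltonian forms over divided power algebras, \emph{Mat. Sb.} \textbf{181} (1990), 114--133.

\bibitem{Sk95} S.~M.~Skryabin, Modular Lie algebras of Cartan type over algebraically non-closed fields. II, \emph{Comm. Algebra} \textbf{23} (1995), 1403--1453.

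\bibitem{S04} H.~Strade, \emph{Simple Lie Algebras over Fields of Positive Characteristic. I. Structure Theory}, de Gruyter, 2004.

\bibitem{SF88} H.~Strade and R.~Farnsteiner, \emph{Modular Lie Algebras and Their Representations}, Marcel Dekker, 1988.

\bibitem{W80} R.~L.~Wilson, Simple Lie algebras of type $S$, \emph{J. Algebra} \textbf{62} (1980), 292--298.

\bibitem{Wi72} D.~J.~Winter, \emph{Abstract Lie Algebras}, MIT Press, 1972.

\end{thebibliography}

\end{document}
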